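# Sublinear-Depth Exact Quantum Fourier Transform (QFT) Kernels for NISQ and FT Architectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin et al. gave exact $N$-qubit QFT circuits of depth linear in $N$ for IBM heavy-hex, Google Sycamore and lattice surgery. Later compilations for these backends are also linear in depth. We show that linear depth is unnecessary. With $a\le N$ clean ancillas, each backend has an exact nearest-neighbor QFT circuit of depth $O(N/\sqrt{a+\log N})$. The depth is therefore $o(N)$ with no ancilla at all. With any constant fraction of spare qubits it is $\Theta(\sqrt N)$, which is optimal. On lattice surgery, the optimal depth needs no additional tiles. The results are asymptotic, and their constants are large.

## 1. Introduction

The QFT is the central subroutine of phase estimation and of Shor's algorithm. Jin et al. [1] mapped its textbook circuit to three two-dimensional backends. They obtained depth $5N+O(1)$ on heavy-hex, $7N+O(\sqrt N)$ on Sycamore and $5N+O(1)$ on lattice surgery. A signal crosses any of these devices in $O(\sqrt N)$ steps, so there may be much room left. There are three obstacles to using it.

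**(1)** The textbook circuit has $N(N-1)/2$ controlled-phase (CPHASE) gates. Any schedule of them on $O(N)$ qubits has linear depth.

**(2)** Each Hadamard gate waits for the previous one. This chain, called Type II dependence in [1], survives every reordering of commuting gates.

**(3)** Parallel versions of the exact QFT need clean workspace, which a fully occupied device lacks.

**Our Goal.** We seek sublinear depth while keeping the transform exact and the gates local. We use one idea for each obstacle.

**Key Insight 1: Apply the Phases in Bulk.** All CPHASE gates between two $n$-qubit units can be replaced by a grid circuit of depth $O(\sqrt n)$, whose workspace may be in any state.

**Key Insight 2: Break the Type II Dependence.** The digits encoded in a Fourier state can be guessed in parallel, and amplitude amplification makes the guess certain. We fit this known scheme [5, 6] into linear area and depth $O(\sqrt n)$.

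**Key Insight 3: Find Clean Qubits Among the Data.** Among polynomially many short data registers, one can be arranged to hold zero. A subroutine can use it without the circuit ever recording which one it is.

**Our Contributions.** Section 2.1 defines *mesh-like* graphs, a class that contains all three backends.

**Theorem 1.** *Let $0\le a\le N$. On a mesh-like graph with $N$ data qubits and $a$ clean ancillas, the QFT modulo $2^N$ has an exact, measurement-free circuit of depth*
$$O\!\left(\frac{N}{\sqrt{a+\log N}}\right).$$
*The ancillas return to $|0\rangle$. The input and output placements may be prescribed arbitrarily.*

We obtain three consequences.

- With no ancillas, as in [1], the depth drops from $\Theta(N)$ to $O(N/\sqrt{\log N})$.
- With $a=\varepsilon N$ for any fixed $\varepsilon>0$, the depth is $O(\sqrt N)$. A matching lower bound holds for any number of ancillas.
- On lattice surgery, depth $O(\sqrt N)$ is reached on the tiles that the layout already has.

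## 2. Background

### 2.1 Hardware Mapping

A *layer* consists of one- and two-qubit gates on disjoint qubits, with the two-qubit gates on links of the coupling graph. Depth is the number of layers.

Restricting to H, SWAP and CPHASE gates with free angles changes the depth by only a constant factor. Indeed, CNOT is CZ conjugated by H. The product $(\mathrm{CNOT}\cdot\mathrm{CZ})^2$ is $Z$ on the control, which gives $X$. Applying a CPHASE and an $X$ on the neighbor, twice, gives a one-qubit phase gate. We ignore global phases.

A family of connected, bounded-degree graphs is **mesh-like** if each graph maps onto the sites of some $m\times m$ grid so that:

- every site receives $O(1)$ vertices;
- vertices on equal or adjacent sites are at graph distance $O(1)$;
- linked vertices lie on sites at distance $O(1)$.

Rectangular heavy-hex, Sycamore and lattice-surgery devices of bounded aspect ratio are mesh-like. To see this, cut the usual drawing into $m\times m$ congruent rectangles of bounded size, each large enough to contain a unit cell. For heavy-hex we keep all links, whereas [1] deletes some to obtain a line with dangling points.

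**Lemma 1** (proved in Appendix A). *A mesh-like graph simulates its $m\times m$ grid with constant depth overhead. Any permutation of all its qubits takes $O(m)$ SWAP layers.*

### 2.2 The LNN Kernel and Sub-kernel Partitioning

Write $e(\tau)=e^{2\pi i\tau}$, and take logarithms to base 2. The $n$-qubit QFT is
$$F_n|x\rangle=|\phi_x\rangle=2^{-n/2}\sum_{y=0}^{2^n-1}e(xy/2^n)|y\rangle .$$
It satisfies $F_n^4=I$. On a line of $n$ qubits it has an exact ancilla-free circuit of depth $O(n)$ [3], which we call the *LNN kernel*.

Let $n=n_0+n_1$, $x=x_0+2^{n_0}x_1$ and $y=y_0+2^{n_1}y_1$. Then
$$\frac{xy}{2^n}\equiv\frac{x_1y_0}{2^{n_1}}+\frac{x_0y_0}{2^n}+\frac{x_0y_1}{2^{n_0}}\pmod 1. \tag{1}$$
Up to a qubit permutation, $F_n$ is therefore $F_{n_1}$ on the high bits, then the phase $e(x_0y_0/2^n)$, then $F_{n_0}$ on the low bits [1, 4]. We call any operation $|x,y\rangle\mapsto e^{i\theta xy}|x,y\rangle$, with $\theta$ real, a **product phase**.

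### 2.3 Borrowed Qubits and Fast Operations

A *patch* is a square subgrid. A qubit is *borrowed* by a circuit if the whole circuit acts on it as the identity. Any idle data qubit can be borrowed, even if it is entangled.

Consider a family of unitaries in which a member of size $n$ acts on $O(n)$ qubits. The family is **fast** if each member has a circuit of depth $O(\sqrt n)$ on a patch of $O(n)$ sites, with all other qubits borrowed. A Boolean function $f$ is a **fast predicate** if the toggle $t\mapsto t\oplus f$ is fast.

By Lemma 1, the placement of the operands does not matter. A product of $O(1)$ fast operations is fast. So is a layer of bounded-size gates on arbitrary disjoint sets of qubits.

**Lemma 2.** *Fix integers $h\ge1$ and $C<2^h$. Suppose that, for all large $l$, every member of size at most $4^l$ is a product, on $O(4^l)$ qubits, of $O(1)$ fast operations and at most $C$ rounds. Here a round applies at most $4^h$ members of size at most $4^{l-h}$ to disjoint sets of qubits. Then the family is fast.*

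*Proof.* Use a patch of side $\kappa2^l$, where $\kappa$ is a large constant. For each round, divide it into $4^h$ equal subpatches and route the operands of each member into a subpatch of its own. The members then run simultaneously. The depth satisfies $T(l)\le C\,T(l-h)+O(2^l)$, and members of bounded size have bounded depth. Since $C<2^h$, we get $T(l)=O(2^l)$. ∎

**Lemma 3** (proved in Appendix B). *The following are fast:*

- *(a) fan-out, meaning CNOTs from one qubit onto $n$ others;*
- *(b) the AND of $n$ bits, and the product of two fast predicates;*
- *(c) $u\mapsto u\pm v \bmod 2^n$, where $u$ has $n$ bits and $v$ has at most $n$ bits, and the carry predicate $[u+v\ge 2^n]$;*
- *(d) a swap of two $n$-bit registers controlled by one qubit.*

## 3. Our Key Insights

### 3.1 Applying the Phases in Bulk

Kahanamoku-Meyer and Yao [7] decompose a product phase by Toom–Cook interpolation and treat the overflow bits separately. We arrange their decomposition on borrowed registers so that it meets Lemma 2.

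**Lemma 4.** *Product phases on registers of at most $n$ bits are fast, uniformly in $\theta$.*

*Proof.* **Signed phases.** Borrow a qubit $t$ and put $\sigma=(-1)^t$. The *signed phases* of a real function $g$ of the other qubits are the operators $e^{i\varphi\sigma g}$, for real $\varphi$. We use three facts.

(S1) *Signed phases of an affine function of the bits are fast.* The operator $e^{i\varphi g}$ is a layer of one-qubit gates. Conjugating it by a fan-out from $t$ replaces $g$ by $\bar g+\sigma(g-\bar g)$, where $\bar g$ is the mean of $g$. A gate on $t$ removes the terms in $\bar g$.

(S2) *Signed and ordinary product phases each reduce to one use of the other, plus fast operations.* Let $\mu$ be the mean value of the register $x$. Conjugation by a fan-out from $t$ onto $x$ turns $e^{i\varphi xy}$ into $e^{i\varphi(\sigma xy+\mu y-\sigma\mu y)}$. The last two terms are removed by one-qubit gates and (S1).

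(S3) *If the signed phases of $g$ are fast and $c$ is a fast predicate not involving $t$, then the signed phases of $cg$ are fast.* This follows from $\sigma c=\tfrac12\big((-1)^t-(-1)^{t\oplus c}\big)$. The second term is obtained by toggling $t$ with $c$ before and after a signed phase of $g$.

**Decomposition.** Let $n\le4^l$ and $s=4^{l-4}$. Write $x=X(2^s)$, where $X(\tau)=\sum_{i<256}x_i\tau^i$ and the $x_i$ are consecutive, possibly empty, pieces of at most $s$ bits. Define $Y$ from $y$ likewise. Lagrange interpolation gives rational numbers $\lambda_j$, independent of $x$ and $y$, such that
$$xy=\sum_{j=0}^{510}\lambda_jX(j)Y(j).$$

For each $j$, borrow two $s$-bit registers $u_j$ and $v_j$. The pieces $x_i$ occur in $X(j)$ with bounded nonnegative integer coefficients. Hence $O(1)$ additions transform $u_j$ into
$$u_j'=u_j+X(j)-2^s\alpha_j,$$
where $\alpha_j$ is the sum of their carries. Each carry is a fast predicate: perform the preceding additions, toggle the carry, and undo them. Similarly $v_j'=v_j+Y(j)-2^s\beta_j$. Expanding gives
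$$X(j)Y(j)=(u_j'-u_j)(v_j'-v_j)+2^s\big(\alpha_jY(j)+\beta_jX(j)\big)-2^{2s}\alpha_j\beta_j. \tag{2}$$

We apply the signed phase of every term of (2), with angle $\theta\lambda_j$. All terms after the first are fast by (S1) and (S3).

The first term expands into four products. For each of the four, perform the required additions for all $j$, apply the 511 signed product phases, and undo the additions. The 511 register pairs are disjoint, so by (S2) this takes two rounds of at most 256 product phases of size $s$, plus fast operations.

The total is $e^{i\theta\sigma xy}$, whatever the borrowed registers hold. One more use of (S2) gives $e^{i\theta xy}$.

**Time complexity.** There are eight rounds, and $8<2^4$. Lemma 2 applies with $h=4$. ∎

### 3.2 Breaking the Type II Dependence

We first guess the label of a Fourier state from overlapping windows. Similar staggered windows appear in the optimistic QFT [8].

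**Lemma 5.** *There is a fast operation that, given two copies of $|\phi_z\rangle$ and a zero register of $n$ bits, writes a guess for $z$ into that register. Averaged over uniform $z$, the guess is correct with probability $p\ge1/2$.*

*Proof.* Put $b=\lceil2\log n\rceil+5$ and $K=\lceil n/b\rceil$. Let $n_{-1}=0$, $n_j=jb$ for $0\le j<K$, and $n_K=n$. The digit $D_j$ of $z$ consists of bits $n_{j-1},\dots,n_j-1$.

The state $|\phi_z\rangle$ is a product whose $t$-th qubit, for $1\le t\le n$, is $(|0\rangle+e(z/2^t)|1\rangle)/\sqrt2$. *Window $j$* consists of the $\ell=n_j-n_{j-2}$ qubits with $n_{j-2}<t\le n_j$. Take the odd windows from the first copy and the even windows from the second, so that all windows are disjoint. Window $j$ holds
$$2^{-\ell/2}\sum_{w<2^\ell}e(w\xi/2^\ell)|w\rangle,\qquad \xi=\frac{z\bmod2^{n_j}}{2^{n_{j-2}}}.$$

Apply $F_\ell^{-1}$ to every window, using LNN kernels on disjoint paths of the patch. This takes $O(\log n)$ layers, apart from routing. The first window now holds $D_1$ exactly. For $j\ge2$, if the window holds $k$, copy $\lfloor k/2^b\rfloor$ as the guess for $D_j$.

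Summing the geometric series shows that a value $k$ at circular distance $d>0$ from $\xi$ has probability at most $1/(4d^2)$. Also $\lfloor\xi\rfloor=2^bD_j+D_{j-1}$.

Let $L=4n$. If $L\le D_{j-1}\le2^b-1-L$, every $k$ that gives a wrong guess is at circular distance at least $L$ from $\xi$. These values have total probability at most
$$2\sum_{d\ge L}\frac1{4d^2}\le\frac1L.$$
For uniform $z$, the digit $D_{j-1}$ is outside that range with probability $2L/2^b\le1/(4n)$. So each guess fails with probability at most $1/(2n)$, and there are at most $n$ guesses. ∎

The next lemma follows the exactification scheme of Mosca and Zalka [5], which Kayal et al. [6] used to reduce gate count. We give the details in order to account for depth and area.

**Lemma 6.** *With $5n+1$ clean ancillas, $F_n$ has an exact circuit of depth $O(\sqrt n)$ on a patch of $O(n)$ sites. The other qubits are borrowed.*

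*Proof.* The data register holds $x$. The ancillas form $n$-bit registers $Y,C_1,C_2,R,G$ and one flag qubit. Arithmetic is modulo $2^n$. Hadamard gates on $Y$ and a product phase give $|x\rangle|\phi_x\rangle_Y$. It remains to erase $x$.

**Guessing.** Let $\mathcal A$ be the following circuit, which does not act on the data register.

1. Apply Hadamard gates to $C_1,C_2,R$. Rotate the flag so that it is 1 with probability $1/(4p)$.
2. Subtract $C_1$ and $C_2$ from $Y$. Subtracting $c$ multiplies $|\phi_x\rangle$ by $e(xc/2^n)$, so both $C_i$ now hold $|\phi_x\rangle$.
3. Apply the product phases $e(RC_i/2^n)$. When $R=r$, both copies become $|\phi_{x+r}\rangle$.
4. Apply Lemma 5 with output register $G$, and subtract $R$ from $G$.

Call a basis state of $(C_1,C_2,R,G,\text{flag})$ *good* if $G=x$ and the flag is 1. Since $x+r$ is uniform, the good states have total probability exactly $1/4$, for every $x$.

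**Amplifying.** Let $S$ apply $e(-GY/2^n)$, apply Hadamard gates to $Y$, flip the sign if $Y=0$ and the flag is 1, and undo the first two steps. The state $|\phi_{x-G}\rangle$ is the uniform superposition when $G=x$ and is orthogonal to it otherwise. So when $Y$ holds $|\phi_x\rangle$, the operator $S$ negates exactly the good states.

Let $S_0$ negate the all-zero state of $(C_1,C_2,R,G,\text{flag})$. The operators $\mathcal A$, $S$ and $S_0$ all preserve the subspace in which $Y$ holds $|\phi_x\rangle$.

Within that subspace, write $|\psi\rangle=\mathcal A|0\rangle=\frac12|\mathrm{good}\rangle+\frac{\sqrt3}2|\mathrm{bad}\rangle$. Then $\mathcal AS_0\mathcal A^{-1}=I-2|\psi\rangle\langle\psi|$ and $\langle\psi|S|\psi\rangle=1/2$. Hence $W=\mathcal AS_0\mathcal A^{-1}S\mathcal A$ satisfies
$$W|0\rangle=S|\psi\rangle-|\psi\rangle=-|\mathrm{good}\rangle .$$

**Erasing.** Apply $W$, XOR $G$ into the data register, and apply $W^{-1}$. Since $G=x$ with certainty, the data register becomes zero. The register $Y$ holds $|\phi_x\rangle$ with no extra phase, and all other ancillas are zero. Finally, swap $Y$ with the data register.

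**Time complexity.** We used $O(1)$ operations, each fast by Lemmas 3–5. ∎

The flag angle depends only on $n$. Appendix C computes it to any precision in polynomial time.

### 3.3 Finding Clean Qubits Among the Data

The idea is to run many copies of a subroutine side by side. We give the real input to a copy whose workspace happens to be zero. All other copies run forward and then backward, so they have no effect.

**Lemma 7.** *Let $V$ be a circuit of depth $T$ on a patch of $w$ sites. Suppose the patch contains an $n$-qubit register $S$ and a $k$-qubit register $A$, with $k\ge2$. Suppose that, when $A=0$, the circuit applies $U$ to $S$ and the identity to everything else. Put $q=2^k$.*

*Then $U\otimes U^{-1}$, on two $n$-qubit registers $R$ and $R'$, has a circuit of depth $4T+O(q^c\sqrt w)$ on a patch of $O(qw)$ sites. All other qubits are borrowed, and $c$ is an absolute constant.*

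*Proof.* Place $q-1$ disjoint copies $(V_i,S_i,A_i)$ on borrowed qubits, and let $\bar V=\bigotimes_iV_i$. The unitary $V_i$ maps the subspace $A_i=0$ onto itself, so it also preserves the orthogonal complement. Thus $\bar V$ conserves the *zero set*
$$Z=\{i:A_i=0\}.$$

**One pass.** A *rule* selects one element of $Z$, or nothing, as a function of $Z$ alone. Let $E_R$ swap $R$ with $S_i$ when the rule selects $i$, and do nothing otherwise. A pass applies, in time order,
$$E_R,\quad\bar V,\quad E_R,\quad E_{R'},\quad\bar V^{-1},\quad E_{R'}.$$

Consider the subspace with a given zero set, which all six operations preserve. Every unselected copy undergoes $V_j^{-1}V_j=I$. If $i$ is selected, then $A_i=0$, so $R$ undergoes $U$, $R'$ undergoes $U^{-1}$, and $S_i$ is restored. The pass is therefore $U\otimes U^{-1}$ if something is selected, and the identity otherwise.

The first pass selects $\min Z$ when $Z\neq\emptyset$. This handles every configuration that has a zero register.

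**Configurations with no zero.** Regard $1,\dots,q-1$ as the residues modulo $q-1$. For $i,v\in\{1,\dots,q-1\}$, let $\tau_{i,v}$ exchange the values $0$ and $v$ of $A_i$, provided that all other $A_j$ are nonzero and
$$v+\sum_{j\ne i}A_j\equiv i\pmod{q-1}.$$
This is the modular-sum strategy from hat-guessing games [15].

A configuration with no zero is moved by exactly one $\tau_{i,v}$, namely the one with $i\equiv\sum_jA_j$ and $v=A_i$. A configuration with exactly one zero is also moved by exactly one, since the position of the zero determines $i$ and the congruence determines $v$. No other configuration is moved. Hence $\pi=\prod_{i,v}\tau_{i,v}$ is an involution that exchanges the sets $\{Z=\emptyset\}$ and $\{|Z|=1\}$ and fixes everything else.

Now apply $\pi$, then a pass whose rule selects $i$ exactly when $Z=\{i\}$, then $\pi$ again. This applies $U\otimes U^{-1}$ exactly on the configurations that originally had no zero. Together, the two passes apply it once on the whole space.

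**Time complexity.** There are four uses of $\bar V^{\pm1}$. Everything else is a product of $O(q^2)$ involutions, each conditioned on a predicate that does not depend on the involution's target.

To apply one, borrow a bit $d$. Apply the involution controlled on $d$, toggle $d$ by the predicate, and repeat both steps. The controlled involution is either a register swap, covered by Lemma 3(d), or a unitary on $k+1$ qubits.

Each predicate is an AND of at most $q$ conditions on single registers. For $\tau_{i,v}$, this holds after we accumulate the sum in one of the other registers, which we undo afterwards. The accumulation uses two-register permutations that add modulo $q-1$ and do nothing if either value is zero.

A unitary on at most $2k$ qubits needs $q^{O(1)}$ gates [10]. The product circuit (3) of Appendix B, used in a balanced tree, toggles the AND with $O(q^2)$ toggles of single conditions. Each gate or register swap costs $O(\sqrt{qw})$ layers including routing. The overhead is therefore $q^{O(1)}\sqrt w$. ∎

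### 3.4 Unifying the Insights

**Lemma 8.** *With $a\ge6$ clean ancillas, $F_n$ has an exact circuit of depth $O(\sqrt n+n/\sqrt a)$ on a patch of $O(n)$ sites. The patch contains at most $6n$ of the ancillas, and its other qubits are borrowed.*

*Proof.* Put $s=\lfloor a/6\rfloor$. If $n\le s$, use Lemma 6. Otherwise, halve the register by (1). Transform the two halves in turn, routing each with the ancillas it needs into a smaller patch. Apply Lemma 4 between them.

The depth satisfies
$$D(n)\le D(\lfloor n/2\rfloor)+D(\lceil n/2\rceil)+O(\sqrt n).$$
Level $j$ of the recursion costs $O(2^{j/2}\sqrt n)$, and the last level has $2^j=O(n/s)$. The geometric sum is $O(n/\sqrt s)$. ∎

## 4. Sublinear-depth QFT on Heavy-hex and Google Sycamore

We now prove Theorem 1. The proof applies to every mesh-like graph. We may assume that $N$ is large.

**Fitting the device.** By Lemma 1, we have a grid of $\Theta(N)$ sites and can route arbitrary qubits onto it in $O(\sqrt N)$ layers. Fix a small constant $\delta>0$ so that the patches of Lemmas 4 and 8 fit on this grid whenever $n\le\delta N$. By bilinearity, any product phase between data registers splits into $O(1)$ product phases of that size. It therefore costs $O(\sqrt N)$ layers.

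**Case $a\ge\log N$.** Use (1) to divide the data into $O(1)$ units of at most $\delta N$ qubits. Transform each unit by Lemma 8. Including the product phases and the final routing, the depth is $O(\sqrt N+N/\sqrt a)=O(N/\sqrt a)$.

**Case $a<\log N$.** We make no use of the clean ancillas. By (1), it suffices to transform each half of the data while leaving the other half unchanged. Set
$$n=\lfloor N^{3/4}\rfloor,\qquad k=\lfloor\gamma\log N\rfloor,\qquad q=2^k,$$
where the constant $\gamma>0$ is small enough that both $q$ and $q^c$ are at most $N^{1/8}$. Fix an $n$-qubit register $R'$ in the idle half.

Lemma 8 gives a circuit for $F_n$ with $k$ clean ancillas, $w=O(n)$ sites and depth $O(n/\sqrt{\log N})$. Lemma 7 converts it into a circuit for $F_n\otimes F_n^{-1}$ with no clean ancillas. The new circuit occupies $O(N^{7/8})$ sites, so it fits on the grid.

Using (1), remove units of $n$ qubits from the high end of the active half, one at a time. For each unit, apply $F_n\otimes F_n^{-1}$ to the unit and $R'$. Then apply the product phase between the unit and the remaining lower bits. A final short unit is transformed by the LNN kernel.

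The register $R'$ has now received a power of $F_n^{-1}$. Since $F_n^4=I$, at most three LNN kernels restore it.

**Time complexity.** There are $O(N/n)$ units. Including routing, each costs
$$O\big(n/\sqrt{\log N}+q^c\sqrt n+\sqrt N\big)=O\big(n/\sqrt{\log N}\big).$$
The LNN kernels add $O(N^{3/4})$ layers. The total is $O(N/\sqrt{\log N})$, which completes the proof of Theorem 1. ∎

## 5. Optimal-depth QFT on the FT Backend

**Layout.** We consider the checkerboard layout, in which data tiles alternate with empty ancilla tiles [1, 17]. A gate takes $O(1)$ steps and temporarily needs the ancilla tiles within a bounded distance to be empty. The content of a tile can be moved to an adjacent empty tile in $O(1)$ steps [16, 17]. As in [1], logical rotations have unit cost.

**Corollary 1.** *On this layout, with $N$ data tiles and bounded aspect ratio, $F_N$ has an exact circuit of depth $O(\sqrt N)$ that uses no additional tiles.*

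*Proof.* Reserve one ancilla tile near the center of each complete $B\times B$ block, where $B$ is a large constant. Prepare it in $|0\rangle$. This gives $\Theta(N)$ clean qubits. We check that gates on nearby occupied tiles still take $O(1)$ steps.

In a $2\times2$ square with two empty tiles, four moves exchange the contents of the two data tiles. A reserved tile blocks the four diagonal links around it, but each blocked link has a detour of three diagonal links. So nearby data tiles can be exchanged in $O(1)$ steps.

A $2\times2$ square containing a reserved tile has one empty tile. Four moves permute its three contents cyclically. Following this with an exchange of the two data tiles swaps the reserved tile with a data tile.

To apply a gate, swap its operands to a nearby link away from all reserved tiles, apply it there, and swap back. Each such procedure occupies a bounded region, so a layer splits into $O(1)$ conflict-free groups.

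The occupied tiles therefore simulate a mesh-like graph with $a=\Theta(N)$, and Theorem 1 applies. ∎

## 6. Evaluation

Our evaluation is analytical. We report no experiments.

**Lower bound.** The following is the light-cone argument of [4], applied to a mesh.

**Proposition 1.** *On a mesh-like graph, every exact unitary circuit for $F_N$ has depth $\Omega(\sqrt N)$, for any number of ancillas.*

*Proof.* On input $|x\rangle$, one output qubit holds $(|0\rangle+e(x/2^N)|1\rangle)/\sqrt2$. Flipping any bit of $x$ changes this state. In a circuit of depth $T$, all $N$ inputs must therefore lie within distance $T$ of that output. A ball of radius $T$ has $O(T^2)$ vertices. ∎

The same argument gives $\Omega(N)$ on the line with dangling points used in [1]. Keeping the extra heavy-hex links is thus essential.

**Comparison.** Here $\varepsilon>0$ is any constant.

| Backend | Jin et al. [1] | This paper, same hardware | This paper, $\varepsilon N$ spare qubits |
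|---|---|---|---|
| Heavy-hex | $5N+O(1)$ | $O(N/\sqrt{\log N})$ | $\Theta(\sqrt N)$ |
| Sycamore | $7N+O(\sqrt N)$ | $O(N/\sqrt{\log N})$ | $\Theta(\sqrt N)$ |
| Lattice surgery | $5N+O(1)$ | $\Theta(\sqrt N)$ | $\Theta(\sqrt N)$ |

Each layer has $O(N)$ gates. The optimal-depth circuits therefore use $O(N^{3/2})$ gates including SWAPs, compared with $\Theta(N^2)$ in [1]. For lattice surgery, optimality refers to the model of [1], in which gates act on bounded-range links.

**Limitations.** The constants are very large, mainly because of the 256-way split in Lemma 4. We claim no advantage at present device sizes. Our circuits use rotation angles that do not occur in the textbook QFT. We prove optimality only for $a=\Theta(N)$.

## 7. Related Work

**Hardware mapping.** Linear-depth QFT circuits were found for the line [3] and then for the three backends considered here [1]. Parity Twine [2] reduces the CNOT cost. Its CNOT depths are $4N$ on a line, $3N$ on a ladder and $5N$ on a heavy-hex subgraph, to leading order. We know of no earlier exact QFT circuit with sublinear depth on a two-dimensional lattice of $O(N)$ qubits.

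**Parallel QFT.** Logarithmic depth is known for approximate transforms. It has been obtained with long-range gates [4], with measurement and feed-forward [18], and on most inputs without ancillas [8]. With unbounded fan-out and polynomially many ancillas, the constant-depth construction of Høyer and Špalek can be made exact [19].

The closest work to Section 3.2 is that of Mosca and Zalka [5] and Kayal et al. [6]. Preparing a Fourier state and erasing its label goes back to Kitaev [20], and the copying step is from [4]. The random shift, the equality test and the amplification are from [5]. Kayal et al. use them to match the gate count of multiplication, and do not treat connectivity. They leave open how to compute their additional angle efficiently. For our decoder, Appendix C does so.

**Arithmetic.** Kahanamoku-Meyer and Yao [7] give an ancilla-free exact QFT with $O(N^{1+\epsilon})$ gates and linear depth. Their sublinear-depth product phase uses clean ancillas and long-range gates. Grid circuits of depth $O(\sqrt n)$ are known for addition [21], and for fan-out and controlled operations [22]. Appendix B adapts the circuits of [10–13]. Using qubits that are clean only under some condition is an idea from [11, 14].

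Bene Watts et al. [23] parallelize staircase circuits exactly, reaching depth $O(\sqrt n)$ on a grid with $O(n)$ ancillas. Each stage of their circuits has a single control qubit, so their result does not cover the QFT.

## 8. Conclusion

The exact QFT has sublinear depth on heavy-hex, Sycamore and lattice-surgery devices, even with no ancillas. A constant fraction of spare qubits gives the optimal depth $\Theta(\sqrt N)$, and lattice surgery already has those qubits. For a fully occupied device, the optimal depth lies between $\Omega(\sqrt N)$ and $O(N/\sqrt{\log N})$ and remains open.

## Appendix A. Routing (Proof of Lemma 1)

Consider gates on disjoint pairs of vertices at bounded distance. Choose a shortest path for each pair. Each path meets $O(1)$ others, so the paths split into $O(1)$ groups of disjoint paths. Within a group, swap along each path, apply the gate, and swap back. This takes $O(1)$ layers in total.

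Number the vertices of each site $1,2,\dots$, and call vertex 1 its representative. The representatives simulate the grid with constant overhead. Any permutation of an $m\times m$ grid takes at most $3m$ SWAP layers [9].

A permutation of all vertices is a product of two sets of disjoint transpositions. Split each set into $O(1)$ classes according to the numbers $i\le j$ of the two endpoints.

- If $i=j$, exchange all endpoints with their representatives, perform the transpositions on the grid, and exchange back.
- If $i<j$, exchange the endpoints numbered $i$ with their representatives and route them to their partners' sites. Swap them with their partners, then undo the routing and the first exchange.

Each class takes $O(m)$ layers. ∎

## Appendix B. Arithmetic on Borrowed Qubits (Proof of Lemma 3)

**Fan-out.** Place the operands on a subtree of the grid with height $O(\sqrt n)$, rooted at the control $t$. From the deepest level upward, XOR each parent into its children, omitting the edges at the root. Then, from the root downward, XOR each parent into its children along all edges. Every target changes by exactly $t$. This proves (a).

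**Controlled swap.** Borrow one bit for each pair to be swapped. Swap each pair controlled on its bit, fan out the control onto these bits, and repeat both steps. This proves (d).

**Products of predicates.** Borrow bits $d$ and $d'$. With $f$ and $g$ independent of $t,d,d'$, apply
$$t\mathrel{\oplus}=dd',\quad d\mathrel{\oplus}=f,\quad t\mathrel{\oplus}=dd',\quad d'\mathrel{\oplus}=g \tag{3}$$
twice. The borrowed bits are restored, and $t$ changes by
$$dd'\oplus(d\oplus f)d'\oplus(d\oplus f)(d'\oplus g)\oplus d(d'\oplus g)=fg.$$

**AND.** Following [11], we define a permutation $P$ on $n$ controls $x$ and two work bits $w=(w_1,w_2)$. If $w=00$ initially, then $P$ leaves the AND of the controls in $w_2$. It may alter the other bits. For $n\le16$, define $P$ directly. Otherwise:

1. XOR the AND of the first eight controls into $w_1$, then flip those eight controls.
2. Divide the other controls into four nearly equal groups. Apply $P$ to each group, using two of the eight flipped controls as its work bits.
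3. XOR into $w_2$ the AND of $w_1$ and the four outputs.

Suppose $w=00$. If the first eight controls were all 1, the four recursive calls start with zero work bits and are correct. Otherwise $w_1=0$, so $w_2$ stays 0. Thus $P$ is correct, and it is fast by Lemma 2 with $h=C=1$.

Applying $P$, a CNOT from $w_2$, and $P^{-1}$ toggles a fast predicate $g(x,w)$ with $g(x,00)=\mathrm{AND}(x)$. Finally,
$$\mathrm{AND}(x)=\bigoplus_{r\in\{0,1\}^2}[w=r]\;g(x,w\oplus r),$$
so the work bits can be borrowed. This proves (b).

**Ladders.** A *ladder* performs the steps $t_i\mathrel{\oplus}=p_it_{i-1}$ for $i=1,\dots,n$ in order. The $p_i$ are either distinct control qubits or all equal to the constant 1. We show that ladders and their inverses are fast.

For $n\le4^l$, divide the indices into at most 16 intervals $(r,r']$ of length at most $4^{l-2}$. Then:

1. In every interval, perform steps $r+2,\dots,r'$.
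2. In every interval, undo steps $r+2,\dots,r'-1$.
3. For the intervals in increasing order, apply $t_{r'}\mathrel{\oplus}=t_r\,p_{r+1}\cdots p_{r'}$.
4. In every interval, perform steps $r+1,\dots,r'-1$.

After stage 2, only the endpoints $t_{r'}$ have changed, and each contains the contribution from inside its interval. Stage 3 gives the endpoints their final values. Stage 4 does the same for the other bits.

Stages 1, 2 and 4 are rounds on disjoint qubits. Stage 3 consists of at most 16 ANDs. Lemma 2 applies with $h=2$ and $C=3$.

**Addition.** This is the adder of [12], in the ladder form of [13]. Let $c_i$ be the carry into position $i$ of $u+v$. Put $p_i=u_i\oplus v_i$ and $T_i=v_i\oplus c_i$. Then
$$T_0=v_0,\qquad T_{i+1}=v_{i+1}\oplus v_i\oplus p_iT_i.$$
Proceed as follows.

1. XOR $v$ into $u$, which then holds the $p_i$.
2. Replace each $v_{i+1}$ by $v_{i+1}\oplus v_i$, using an inverse constant ladder.
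3. Apply the ladder controlled by the $p_i$. The second register now holds the $T_i$.
4. XOR $T_i\oplus1$ into bit $i$ of the first register.
5. Undo steps 3 and 2. This restores $v$, because $(p_i\oplus T_i\oplus1)T_i=p_iT_i$.
6. XOR $v_i\oplus1$ into bit $i$ of the first register, which then holds $u_i\oplus v_i\oplus c_i$.

Subtraction is the inverse circuit. If $v$ is shorter than $u$, extend it by borrowed high bits, add, and subtract those bits from the high part of $u$.

To toggle $t$ by the carry, add $v$ to the $(n+1)$-bit register with top bit $t$ and low bits $u$. Then subtract $v$ from $u$ modulo $2^n$. This proves (c). ∎

## Appendix C. Computing the Flag Angle

It suffices to approximate the probability $p\in[1/2,1]$ of Lemma 5. Let $\eta_j=(z\bmod2^{n_j})/2^{n_j}$, so that $\eta_0=0$ and $\eta_j=(D_j+\eta_{j-1})/2^b$ for $1\le j<K$.

Given $z$, the windows are independent. Guess $j$ succeeds with probability $f_j(\eta_{j-1})$, where $f_1=1$ and, for $j\ge2$ with window length $\ell$,
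$$f_j(\eta)=\sum_{k<2^b}\Big|2^{-\ell}\sum_{w<2^\ell}e\big(w(2^b\eta-k)/2^\ell\big)\Big|^2.$$
These sums have polynomially many terms in $n$. We have $p=g_1(0)$, where
$$g_K=f_K,\qquad g_j(\eta)=f_j(\eta)\,2^{-b}\sum_{D<2^b}g_{j+1}\!\left(\frac{D+\eta}{2^b}\right).$$

By induction, each $g_j$ takes values in $[0,1]$ on the real line and is a linear combination of functions $e(\nu\eta)$ with $|\nu|\le2^{b+1}$. Bernstein's inequality bounds its $r$-th derivative by $(2^{b+2}\pi)^r$. Interpolation at $r\ge2^{b+7}$ Chebyshev nodes of $[0,1]$ therefore has error at most $(2^{b+2}\pi)^r/r!\le2^{-r}$.

Evaluate the recursion at these nodes, interpolating at each step. Interpolation amplifies existing errors by a factor of at most $r$. With polynomial working precision, the final error is $O(n\,r^n2^{-r})$. Taking $r$ polynomial in $n$ and in the number of digits required gives a polynomial-time algorithm. ∎
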